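\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb,mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Bu}{{\boldsymbol{u}}}
\newcommand{\Bv}{{\boldsymbol{v}}}
\newcommand{\Be}{{\boldsymbol{e}}}
\newcommand{\Bn}{{\boldsymbol{n}}}
\newcommand{\Bt}{{\boldsymbol{\tau}}}
\newcommand{\Bx}{{\boldsymbol{x}}}
\newcommand{\Bo}{{\boldsymbol{\omega}}}
\newcommand{\D}{{\boldsymbol{D}}}
\newcommand{\OR}{{\mathscr{O}}_{R}}

\begin{document}

\title[Liouville-type theorems in a layer]
{A short proof of the Liouville-type theorems for axisymmetric steady Navier-Stokes flows in a layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Wang, and Xie proved that an axisymmetric steady Navier-Stokes flow in a layer of width $O(R^{\beta})$, with no-slip or Navier boundary conditions, is trivial if its velocity is $o(R^{1-2\beta})$ or its local Dirichlet integral is $o(R^{4-5\beta})$. We give a short, self-contained proof of these theorems under slightly weaker hypotheses. The equations are tested with one explicit divergence free field, obtained by cutting off the stream function at a rate that depends on its size. This gives a single doubling inequality that covers all cases. No Bogovskii map, Sobolev embedding, or differential inequality is needed.
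\end{abstract}

\maketitle

\section{Introduction and Main Results}

This note concerns the steady incompressible Navier-Stokes system
\begin{equation}\label{NS}
\left\{\begin{aligned}
&-\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla P=0 &&\text{in }\Omega,\\
&\nabla\cdot\Bu=0 &&\text{in }\Omega,
\end{aligned}\right.
\end{equation}
for a velocity $\Bu$ and a pressure $P$ in a layer
\[
\Omega=\{\Bx\in\mathbb{R}^3:\ f_1(x_1,x_2)<x_3<f_2(x_1,x_2)\}.
\]
The walls $f_1,f_2$ are smooth, and the width $f=f_2-f_1$ is bounded away from zero. After a rescaling, $f\geq1$. By a smooth solution we mean one that is smooth up to the boundary.

Solutions with $\nabla\Bu\in L^2(\Omega)$, known as D-solutions, go back to Leray \cite{Leray}. Whether a D-solution in $\mathbb{R}^3$ that tends to zero at infinity must vanish is a classical question, see \cite[Section X.9]{Galdi}. The answer is affirmative in the plane \cite{GW} and for axisymmetric flows without swirl \cite{KPR}. The analogous results for bounded solutions are in \cite{KNSS}, and bounded axisymmetric flows that are periodic along the axis are studied in \cite{LRZ}.

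More is known between two walls. Carrillo, Pan, Zhang, and Zhao \cite{CPZZ} showed that D-solutions vanish in the slab $\mathbb{R}^2\times(0,1)$ with no-slip boundary conditions, and Tsai \cite{Tsai} gave criteria in terms of local Lebesgue norms. For axisymmetric flows in the slab, Bang, Gui, Wang, and Xie \cite{BGWX} allowed any sublinear growth of the velocity. Navier boundary conditions in the slab are treated in \cite{HWX1}, and shear thickening fluids in \cite{HL}. Pan and Zhang \cite[Addendum]{ZP} dealt with axisymmetric D-solutions in layers of width $O(R^\beta)$ with $\beta<\frac12$. Han, Wang, and Xie \cite{HWX} then reached $\beta<\frac45$, for both kinds of boundary conditions. Our purpose is to give a simpler proof of their two main theorems.

We use cylindrical coordinates $(r,\theta,z)$, with unit vectors $\Be_r,\Be_\theta,\Be_z$. Both the layer and the flow are assumed to be axisymmetric, that is, $f_i=f_i(r)$ and
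\[
\Bu=u^r(r,z)\Be_r+u^\theta(r,z)\Be_\theta+u^z(r,z)\Be_z.
\]
The width is assumed to satisfy
\begin{equation}\label{width}
f(r)\leq Cr^\beta\quad\text{for }r\geq1.
\end{equation}
Write
\[
\Omega_R=\Omega\cap\{r<R\},\qquad \OR=\Omega\cap\{R<r<2R\},\qquad
M(r)=\max_{f_1(r)\leq z\leq f_2(r)}|\Bu(r,z)|.
\]

The first theorem is for the no-slip boundary conditions
\begin{equation}\label{noslip}
\Bu=0\quad\text{on }\partial\Omega.
\end{equation}

\begin{theorem}\label{th1}
Suppose that \eqref{width} holds and that $\Bu$ is a smooth axisymmetric solution of \eqref{NS} and \eqref{noslip}. Each of the following conditions implies $\Bu\equiv0$.

(a) $0\leq\beta<\frac12$ and $\displaystyle\lim_{R\to\infty}R^{2\beta-1}M(R)=0$.

(b) $0\leq\beta<\frac45$ and $\displaystyle\lim_{R\to\infty}R^{5\beta-4}\int_{\Omega_R}|\nabla\Bu|^2\,d\Bx=0$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.1]{HWX} without the assumption, made there, that the walls have bounded slope:
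\begin{equation}\label{slope}
\gamma:=\max_{i=1,2}\,\sup_{r\geq0}|f_i'(r)|<\infty.
\end{equation}
In particular, bounded solutions are trivial if $\beta<\frac12$, and D-solutions are trivial if $\beta<\frac45$.
\end{remark}

The second theorem is for the Navier boundary conditions
\begin{equation}\label{navier}
\Bu\cdot\Bn=0,\qquad(\Bn\cdot\D(\Bu)+\alpha\Bu)\cdot\Bt=0\quad\text{on }\partial\Omega.
\end{equation}
Here $\D(\Bu)$ is the symmetric part of $\nabla\Bu$, $\Bn$ is the outer unit normal, and $\Bt$ is any tangent vector. As in \cite{HWX}, the friction is positive and the walls have bounded curvature:
\begin{equation}\label{curv}
\alpha>0,\qquad\kappa:=\|\nabla_{\Bt}\Bn\|_{L^\infty(\partial\Omega)}<\infty.
\end{equation}

\begin{theorem}\label{th2}
Suppose that \eqref{width}, \eqref{slope}, and \eqref{curv} hold and that $\Bu$ is a smooth axisymmetric solution of \eqref{NS} and \eqref{navier}. Each of the conditions (a) and (b) of Theorem \ref{th1} implies $\Bu\equiv0$.
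\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{HWX}. Condition (b) of that theorem has an additional nonnegative boundary integral inside the limit, which turns out to be unnecessary.
\end{remark}

Both theorems follow from one criterion, in which only the radial velocity is subject to a precise growth rate.

\begin{theorem}\label{th3}
Suppose that \eqref{width} holds with $0\leq\beta<1$. Let $\Bu$ be a smooth axisymmetric solution of \eqref{NS} satisfying either \eqref{noslip}, or \eqref{navier} with \eqref{curv}. If
\begin{equation}\label{radial}
\int_{\OR}|u^r|\,d\Bx=o(R^{3-\beta})\quad\text{as }R\to\infty
\end{equation}
and, for some $k\geq0$,
\begin{equation}\label{poly}
U(R):=\int_0^RM(r)^2\,r\,dr=O(R^k)\quad\text{as }R\to\infty,
\end{equation}
then $\Bu\equiv0$.
\end{theorem}

Let us describe the argument. The proof in \cite{HWX} follows the Saint-Venant method of \cite{LS,BGWX}. It controls the pressure by a Bogovskii map with uniform bounds on thin shells, estimates the convection terms by $L^4$ embeddings, and integrates nonlinear differential inequalities. A second set of estimates reduces (a) to (b). We instead test \eqref{NS} with
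\[
\Bv=\varphi\Bu-\varphi'a\,\Be_z,
\]
where $\varphi(r)$ is a cut-off function and $ra$ is the stream function. The pressure drops out, and the convection term leaves a single integral, which contains the factor $\varphi'a$. We choose $\varphi'$ inversely proportional to $1+\max_z|a|$, up to a fixed profile. The convection term then obeys the same pointwise bound as the viscous error, and only an average of $|u^r|$ enters the estimate. The result is $U(R)\leq o(1)\,U(2R)$, which is incompatible with polynomial growth unless $U\equiv0$.

Several ingredients are not new. Cutting off a potential to obtain a divergence free field is the classical device of Leray and Hopf, see \cite{Galdi}. Stream functions appear in the energy estimates for entry flows of Horgan and Wheeler \cite{Horgan,HW}, and \cite{BGWX} mentions that they can be used for axisymmetric flows. The function $a$ also plays a role in \cite{LRZ}. The vanishing of the radial flux, and the comparison of $\nabla\Bu$ with $\D(\Bu)$ in Subsection \ref{sec32}, are both used in \cite{HWX}. Caccioppoli inequalities are the basis of the Liouville theorems in \cite{Seregin,Tsai}. Truncations that depend on the solution occur in \cite{BY}, along level sets of the head pressure, and in \cite{DNY}, along level sets of the stream function. We have not seen the radial cut-off function \eqref{cutoff} used before.

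Section \ref{sec2} constructs the test field, and Section \ref{sec3} derives the energy estimate. The three theorems are proved in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

From now on, $\Bu$ is a smooth axisymmetric solution with one of the two boundary conditions in Theorem \ref{th3}. Constants $C$ never depend on $R$, and integrals in $z$ without limits are taken over $(f_1(r),f_2(r))$. In this section we use only the relations
\begin{equation}\label{kinematic}
\partial_r(ru^r)+\partial_z(ru^z)=0\quad\text{in }\Omega,\qquad
u^z=f_i'u^r\quad\text{at }z=f_i(r),
\end{equation}
which express $\nabla\cdot\Bu=0$ and $\Bu\cdot\Bn=0$. For $r>0$, set
\[
a(r,z)=\int_{f_1(r)}^zu^r(r,s)\,ds,\qquad m(r)=\max_{f_1(r)\leq z\leq f_2(r)}|a(r,z)|,
\]
and for $R\geq1$, set
\[
h=h(R)=\max_{0\leq r\leq2R}f(r),\qquad T=T(R)=\int_R^{2R}\frac{dr}{1+m(r)}.
\]
Note that $h\geq1$ and $0<T\leq R$.

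\begin{lemma}\label{stream}
The function $a$ vanishes on both walls. If $h\leq R$, then $m$ is Lipschitz on $[R,2R]$, and for $R<r<2R$,
\begin{equation}\label{abound}
|a|\leq hM,\qquad|\nabla a|\leq2M,\qquad|m'|\leq2M\ \text{ a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Differentiating under the integral and using \eqref{kinematic} gives
\[
\partial_z(ra)=ru^r,\qquad\partial_r(ra)=-ru^z.
\]
By \eqref{kinematic} again, $ra$ is constant along each wall. It tends to zero as $r\to0$, so both constants are zero.

The bound $|a|\leq hM$ is immediate, and $|\nabla a|\leq|\Bu|+|a|/r\leq2M$ because $h\leq r$. Extend $a$ by zero outside the layer. The extension is continuous, so integration in $r$ gives
\[
|a(r_2,z)-a(r_1,z)|\leq2\int_{r_1}^{r_2}M\,dr\quad\text{for }R\leq r_1\leq r_2\leq2R,\ z\in\mathbb{R}.
\]
Taking the maximum over $z$ yields the same bound for $|m(r_2)-m(r_1)|$.
\end{proof}

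Let $\Phi(t)=(1-t^2)^4$ for $0\leq t\leq1$. Then $|\Phi'|\leq8\sqrt\Phi$, $|\Phi''|\leq48\sqrt\Phi$, and $\Phi'(0)=\Phi'(1)=0$. Define
\begin{equation}\label{cutoff}
\varphi(r)=\left\{\begin{aligned}
&1,&&r\leq R,\\
&\Phi\left(\frac1T\int_R^r\frac{ds}{1+m(s)}\right),&&R\leq r\leq2R,\\
&0,&&r\geq2R,
\end{aligned}\right.
\end{equation}
and
\[
\Bv=\varphi\Bu-\varphi'a\,\Be_z.
\]

\begin{lemma}\label{test}
Assume that $h\leq T$. Then $\Bv$ is Lipschitz and divergence free in $\Omega$, and $\Bv=\varphi\Bu$ on $\partial\Omega$ and outside $\OR$. Almost everywhere in $\OR$,
\begin{equation}\label{error}
|\varphi'|\,M+|\Bv-\varphi\Bu|\,M+|\nabla\Bv-\varphi\nabla\Bu|\leq\frac CT\sqrt\varphi\,M.
\end{equation}
\end{lemma}

\begin{proof}
Since $h\leq T\leq R$, Lemma \ref{stream} applies. Hence $\varphi'$ and $\Bv$ are Lipschitz, and $\Bv=\varphi\Bu$ on $\partial\Omega$. Also $\nabla\cdot\Bv=\varphi'u^r-\varphi'\partial_za=0$. On $(R,2R)$,
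\[
\varphi'=\frac{\Phi'}{T(1+m)},\qquad
\varphi''=\frac{\Phi''}{T^2(1+m)^2}-\frac{\Phi'\,m'}{T(1+m)^2}.
\]
Using $|a|\leq m$, \eqref{abound}, and $h\leq T$, we get
\[
|\varphi'|(1+|a|)\leq\frac8T\sqrt\varphi,\qquad
|\varphi''a|\leq\sqrt\varphi\left(\frac{48hM}{T^2}+\frac{16M}{T}\right)\leq\frac{64}T\sqrt\varphi\,M.
\]
These two bounds give \eqref{error}, because $|\Bv-\varphi\Bu|=|\varphi'a|$ and
\[
|\nabla\Bv-\varphi\nabla\Bu|\leq|\varphi'|\,(|\Bu|+|\nabla a|)+|\varphi''a|\leq3|\varphi'|M+|\varphi''a|.\qedhere
\]
\end{proof}

\section{Energy estimate in a truncated layer}\label{sec3}

This section proves the following Caccioppoli inequality. It is the only place where the momentum equation is used.

\begin{lemma}\label{energy}
If $h\leq T$, then
\begin{equation}\label{cacc}
Y:=\int_\Omega\varphi|\nabla\Bu|^2\,d\Bx+\int_{\partial\Omega}\varphi|\Bu|^2\,dS\leq\frac{Ch}{T^2}\,U(2R).
\end{equation}
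\end{lemma}

Put
\[
J=\frac1T\int_{\OR}\sqrt\varphi\,M\,|\nabla\Bu|\,d\Bx.
\]
The Cauchy-Schwarz inequality gives $J^2\leq2\pi hT^{-2}U(2R)\,Y$. It is therefore enough to show that $Y\leq CJ$.

With $\Bo=\nabla\times\Bu$, the momentum equation reads
\[
-\Delta\Bu+\Bo\times\Bu+\nabla\left(P+\tfrac12|\Bu|^2\right)=0.
\]
Multiply it by $\Bv$ and integrate. The gradient term contributes nothing, since $\Bv$ is divergence free, tangent to $\partial\Omega$, and of bounded support. As $(\Bo\times\Bu)\cdot\Bu=0$, it follows from \eqref{error} that
\begin{equation}\label{tested}
-\int_\Omega\Delta\Bu\cdot\Bv\,d\Bx=-\int_{\OR}(\Bo\times\Bu)\cdot(\Bv-\varphi\Bu)\,d\Bx\leq CJ.
\end{equation}
It remains to integrate the left side by parts.

\subsection{No-slip boundary conditions case}\label{sec31}
Here $\Bu=\Bv=0$ on $\partial\Omega$. By \eqref{error},
\[
-\int_\Omega\Delta\Bu\cdot\Bv\,d\Bx=\int_\Omega\nabla\Bu:\nabla\Bv\,d\Bx\geq Y-CJ.
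\]
Together with \eqref{tested}, this gives $Y\leq CJ$.

\subsection{Navier boundary conditions case}\label{sec32}
We have $\Delta\Bu=2\nabla\cdot\D(\Bu)$ in $\Omega$, and $\Bv=\varphi\Bu$ is tangential on $\partial\Omega$. Hence \eqref{navier} gives
\[
-\int_\Omega\Delta\Bu\cdot\Bv\,d\Bx=2\int_\Omega\D(\Bu):\nabla\Bv\,d\Bx+2\alpha\int_{\partial\Omega}\varphi|\Bu|^2\,dS.
\]
By \eqref{error} and \eqref{tested},
\begin{equation}\label{strain}
\int_\Omega\varphi|\D(\Bu)|^2\,d\Bx+\alpha\int_{\partial\Omega}\varphi|\Bu|^2\,dS\leq CJ.
\end{equation}
To pass from $\D(\Bu)$ to $\nabla\Bu$, we use the identities
\[
\begin{aligned}
|\nabla\Bu|^2&=2|\D(\Bu)|^2-\nabla\cdot[(\Bu\cdot\nabla)\Bu]&&\text{in }\Omega,\\
\Bn\cdot[(\Bu\cdot\nabla)\Bu]&=-\Bu\cdot[(\Bu\cdot\nabla_{\Bt})\Bn]&&\text{on }\partial\Omega.
\end{aligned}
\]
The first holds because $\nabla\cdot\Bu=0$, and the second is the derivative of $\Bu\cdot\Bn=0$ along $\Bu$. Integrating the first against $\varphi$ yields
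\[
\int_\Omega\varphi|\nabla\Bu|^2\,d\Bx\leq2\int_\Omega\varphi|\D(\Bu)|^2\,d\Bx+\kappa\int_{\partial\Omega}\varphi|\Bu|^2\,dS+\int_{\OR}|\varphi'|\,M\,|\nabla\Bu|\,d\Bx.
\]
The last term is at most $CJ$ by \eqref{error}. Since $\alpha>0$, \eqref{strain} now gives $Y\leq CJ$. This proves Lemma \ref{energy}. \qed

\section{Flows in a layer with bounded or unbounded outlets}\label{sec4}

By \eqref{width}, we have $h\leq CR^\beta$ and $|\OR|\leq CR^{2+\beta}$ for $R\geq1$.

\begin{proof}[Proof of Theorem \ref{th3}]
\emph{Step 1. The ratio $h/T$ tends to zero.} The Cauchy-Schwarz inequality and the bound $m(r)\leq\int|u^r|\,dz$ give
\[
R^2\leq T\int_R^{2R}(1+m)\,dr\leq T\left(R+\frac1{2\pi R}\int_{\OR}|u^r|\,d\Bx\right).
\]
Hence, by \eqref{radial} and $\beta<1$,
\[
\frac hT\leq CR^{\beta-1}+CR^{\beta-3}\int_{\OR}|u^r|\,d\Bx\to0\quad\text{as }R\to\infty.
\]
In particular, Lemma \ref{energy} applies for all large $R$.

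\emph{Step 2. Doubling.} On each vertical segment,
\begin{equation}\label{vertical}
M(r)\leq|\Bu(r,f_1(r))|+\int|\partial_z\Bu|\,dz.
\end{equation}
Thus $M(r)^2\leq2|\Bu(r,f_1(r))|^2+2h\int|\nabla\Bu|^2\,dz$ for $r<R$. Integrate this against $r\,dr\,d\theta$. Since $dS\geq r\,dr\,d\theta$ on the wall, $h\geq1$, and $\varphi=1$ for $r<R$, we obtain $U(R)\leq hY$. By \eqref{cacc},
\[
U(R)\leq C\left(\frac hT\right)^2U(2R).
\]
By Step 1, $U(R)\leq2^{-k-1}U(2R)$ for all large $R$. For such $R$, iteration and \eqref{poly} give
\[
U(R)\leq2^{-(k+1)j}\,U(2^jR)\leq C2^{-j}R^k\to0\quad\text{as }j\to\infty.
\]
So $U\equiv0$, and therefore $\Bu\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th2}]
We check \eqref{radial} and \eqref{poly}.

\emph{Case (a).} Here $M(r)=o(r^{1-2\beta})$. Hence $U(R)=O(R^4)$ and
\[
\int_{\OR}|u^r|\,d\Bx\leq CR^{2+\beta}\,o(R^{1-2\beta})=o(R^{3-\beta}).
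\]

\emph{Case (b).} By Lemma \ref{stream}, $\int u^r\,dz=0$, so $u^r$ has a zero on every vertical segment. Therefore
\begin{equation}\label{caseb}
\int_{\OR}|u^r|\,d\Bx\leq h\int_{\OR}|\partial_zu^r|\,d\Bx\leq CR^{1+\frac{3\beta}2}\,\|\nabla\Bu\|_{L^2(\OR)}.
\end{equation}
Since $\|\nabla\Bu\|_{L^2(\OR)}=o(R^{2-\frac{5\beta}2})$, this proves \eqref{radial}.

For \eqref{poly}, we claim that
\begin{equation}\label{crude}
M(r)\leq C(1+r)\int|\nabla\Bu|\,dz.
\end{equation}
In the no-slip case this is clear from \eqref{vertical}. In the Navier case, the horizontal velocity $\Bu_h=u^r\Be_r+u^\theta\Be_\theta$ satisfies $|\Bu_h|=|\partial_\theta\Bu|\leq r|\nabla\Bu|$ by axisymmetry. As $f\geq1$,
\[
|\Bu_h(r,f_1(r))|\leq\frac1{f(r)}\int|\Bu_h|\,dz+\int|\partial_z\Bu|\,dz\leq(1+r)\int|\nabla\Bu|\,dz.
\]
On the wall, $|\Bu|\leq(1+\gamma)|\Bu_h|$ by \eqref{kinematic} and \eqref{slope}. So \eqref{crude} again follows from \eqref{vertical}. Squaring \eqref{crude} and integrating gives
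\[
U(R)\leq CR^{2+\beta}\int_{\Omega_R}|\nabla\Bu|^2\,d\Bx=O(R^6).
\]

In both cases, Theorem \ref{th3} yields $\Bu\equiv0$.
\end{proof}

\begin{remark}
The argument for Case (a) works for every $\beta\in[0,1)$ and does not use \eqref{slope}. The argument for Case (b) also shows that D-solutions are trivial at the endpoint $\beta=\frac45$. Indeed, for a D-solution $\|\nabla\Bu\|_{L^2(\OR)}\to0$, so the right side of \eqref{caseb} is $o(R^{11/5})=o(R^{3-\beta})$.
\end{remark}

\end{document}
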